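\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Statistical inference for multifractal cascades:\\ beyond the linearisation effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multifractal cascades are summarised by their scaling function $\zeta(q)$. When a single realisation is observed on $n$ cells, the standard estimators of $\zeta(q)$ converge more slowly than $n^{-1/2}$, and they are inconsistent once $q$ leaves a critical interval. This is known as the linearisation effect. We show that it is not a statistical barrier. For Mandelbrot cascades with an unknown generator $W$ having some negative moment, we construct a $\sqrt n$-consistent and asymptotically normal estimator of $\zeta(q)$ at every $q$ such that $\E[W^{2q}]<\infty$. For log-infinitely divisible cascades and the associated multifractal random walks, we estimate $\zeta$ uniformly on any given compact set at the rate $n^{-1/2}$, up to a power of $\log n$. We prove in both models that $n^{-1/2}$ is a minimax lower bound. In particular, the negative dimensions of the multifractal spectrum can be recovered from one sample. The method adapts the pre-averaged logarithmic energy levels that were introduced for rough volatility.
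\end{abstract}

\noindent\textbf{MSC:} Primary 60G57, 62C20; secondary 60G18, 62G05, 62M09.\\
\textbf{Keywords:} multiplicative cascades, scaling function, negative dimensions, minimax optimality, pre-averaging.

\section{Introduction}

\subsection{The multifractal paradigm}

Multiplicative cascades were proposed in \cite{M74} as a model of energy dissipation in turbulence, and they are now also used for rainfall and financial volatility. A cascade is a random measure $M$ on $[0,1]$, obtained by multiplying independent positive weights over all scales. As long as they are finite, its moments obey the power law
\[
\E[M(I)^q]=c_q|I|^{\zeta(q)},\qquad \zeta(q)=q-\psi(q),
\]
where $\psi$ is the Laplace exponent of the logarithm of the weights. The \emph{scaling function} $\zeta$ is the quantity by which competing models are compared. It is defined wherever $\psi$ is finite, even if $c_q=\infty$.

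In a typical experiment, one realisation is observed on the cells $\Delta_i=[(i-1)/n,i/n)$, $1\le i\le n$. The usual approach reads $\zeta(q)$ from the growth in $n$ of the structure function
\begin{equation}\label{eq:sf}
\sum_{i=1}^n M(\Delta_i)^q .
\end{equation}
It succeeds on the interval $(q_-,q_+)$ where $q\psi'(q)-\psi(q)<1$. Outside this interval, the exponent of \eqref{eq:sf} is an affine function of $q$, however large $n$ is. For example, $q_\pm=\pm\sqrt2/\lambda$ in the log-normal case $\psi(q)=\lambda^2q(q-1)/2$. The missing values of $q$ are those at which the multifractal spectrum is negative \cite{M90}. They describe the extreme events, on which competing models differ most.

\subsection{Scaling functions in the literature}

The linearisation effect was established for dyadic cascades in \cite{Mol,OW} and documented for many other processes in \cite{LAC}. Ossiander and Waymire \cite{OW} developed the statistical theory of \eqref{eq:sf}. They proved consistency on $(q_-,q_+)$ and a central limit theorem on $(q_-/2,q_+/2)$. Lude\~na and Soulier \cite{LS} treated ratio estimators for stationary cascades and multifractal random walks. For one realisation, these estimators converge on the smaller interval at the rate
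\begin{equation}\label{eq:old}
n^{-(1-\psi(2q)+2\psi(q))/2},
\end{equation}
which is polynomially slower than $n^{-1/2}$ by convexity of $\psi$. The critical interval widens if the number of independent realisations grows like a power of $n$ \cite{BGHM}, but this changes the experiment.

Other methods avoid \eqref{eq:sf}. The multiplier method \cite{CS} uses ratios of masses of nested intervals. These ratios reveal the weights when mass is conserved at each step, but they do not in general \cite{JLG}. Cumulants of log-masses \cite{DMA,WAJ} target the first few derivatives of $\zeta$ at $0$, and they lead to parametric methods for log-normal models \cite{BKM}. The joint generating function of the log-masses of a cascade stopped at a finite generation is computed in \cite{GEL}.

Since $\psi$ is analytic, its values on $(q_-,q_+)$ identify it, but analytic continuation is unstable. Two questions therefore remain. How accurately can $\zeta(q)$ be estimated beyond the critical interval from one realisation, without a parametric assumption? And is the loss in \eqref{eq:old} unavoidable inside that interval? To our knowledge, the optimal rate was not known in either range.

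\subsection{Results of the paper}

Our starting point is the work of Chong, Hoffmann, Liu, Rosenbaum and Szymanski \cite{CHLRS} on the Hurst index of rough volatility. They take logarithms of local integrals and pre-average them. The resulting energy levels have a deterministic scaling law in place of a random one, and the corrections to this law can be removed to any order. We apply the same idea to exponential moments.

\subsubsection*{Dyadic cascades}
We divide the geometric mean of a few neighbouring masses by the geometric mean of a few masses located slightly further away. All coarse weights cancel in this ratio, and the pre-averaging neutralises the heavy tails created by the unobserved fine weights. Two such energy levels differ exactly by the factor $2^{-\zeta(q)}$. This gives a $\sqrt n$-consistent estimator as soon as $\E[W^{2q}]<\infty$ and $W$ has some negative moment (Theorem~\ref{thm:up1}). The first condition is the one that would be needed for the empirical mean of $W^q$ if the weights were observed. The rate is minimax optimal (Theorem~\ref{thm:low1}).

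\subsubsection*{The stationary case}
In a log-infinitely divisible cascade, the tree structure is lost and the scaling law is no longer exact. We show that the energy level at separation $r$ equals $r^{-\zeta(q)}G_q(1/r)$, where the unknown function $G_q$ has derivatives of all orders with explicit bounds. A regression over polylogarithmic values of $r$ then removes about $\log n$ correction terms at once. The resulting rate is $n^{-1/2}(\log n)^c$, uniformly for $q$ in any given compact set (Theorem~\ref{thm:up2}). The lower bound is again $n^{-1/2}$ (Theorem~\ref{thm:low2}). Thus the optimal exponent is $1/2$. We do not determine whether the logarithmic factor is necessary in this model.

\subsubsection*{Organisation of the paper}
Sections~\ref{sec:dy} and~\ref{sec:gen} present the two models and the results, which are discussed in Section~\ref{sec:disc}. Both lower bounds are proved in Section~\ref{sec:low}. The upper bounds are proved in Sections~\ref{sec:p1} to~\ref{sec:p2}. Two auxiliary estimates are given in the appendices. Throughout, $C$ denotes a constant that may change from line to line and depends only on the constants defining the parameter set.

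\section{The dyadic cascade model}\label{sec:dy}

\subsection{Model and notation}

Let $W>0$ satisfy $\E[W]=1$ and $\E[W\log W]<\log2$, and put $\psi(q)=\log_2\E[W^q]$. Attach an independent copy $W_I$ of $W$ to each dyadic interval $I\subsetneq[0,1)$. By \cite{KP}, there is a random measure $M$ such that
\begin{equation}\label{eq:dy}
M(I)=|I|\,Z_I\prod_{I\subseteq J\subsetneq[0,1)}W_J .
\end{equation}
Here $Z_I$ depends only on the weights strictly below $I$ and has the law of $Z=M([0,1])$, which is positive with mean one. We observe $M(\Delta_1),\dots,M(\Delta_n)$ with $n=2^N$.

For $q\in\R$, $\alpha\in(0,1]$ and $K>0$, let $\mathcal D=\mathcal D(q,\alpha,K)$ be the set of generators such that
\[
\E[W^{2q}]+\E[W^{-\alpha}]+\E[Z^{-\alpha}]\le K .
\]
It is known that $\E[Z^{-\alpha}]<\infty$ whenever $\E[W^{-\alpha}]<\infty$, for any $\alpha>0$ \cite{Mol}. The last term therefore only serves to make the results uniform.

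\subsection{Minimax lower bound}

The values $\zeta(0)=0$ and $\zeta(1)=1$ are known, so we exclude them.

\begin{thm}\label{thm:low1}
Let $q\notin\{0,1\}$ and let $K$ be large enough. There exists $c>0$ such that
\begin{equation}\label{eq:low}
\liminf_{n\to\infty}\ \inf_{\widehat\zeta}\ \sup_{\mathcal D}\ \PP\big(\sqrt n\,|\widehat\zeta-\zeta(q)|\ge c\big)\ge\tfrac14 ,
\end{equation}
where $\widehat\zeta$ ranges over all functions of the observations.
\end{thm}

\subsection{Construction of an asymptotically minimax estimator}

Fix an integer $k\ge\max(1,2|q|/\alpha)$. For a dyadic interval $J$, let $\mathcal G_l(J)$ be the set of its $2^l$ descendants $l$ generations below it. The pre-averaged log-mass of $J$ is
\[
L_J=2^{-k}\sum_{J'\in\mathcal G_k(J)}\log M(J').
\]
Let $I$ belong to generation $N-2k-1$. Write $I_j$ for the leftmost element of $\mathcal G_j(I)$ and $I_j'$ for the sibling of $I_j$. Define a local reference level and two local energies by
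\[
R_I=\frac1k\sum_{j=1}^k\log M(I'_j),\qquad
F_{I,a}=\exp\big(q(L_{I_{k+a}}-R_I)\big),\quad a\in\{0,1\}.
\]
These quantities are observable. Summing over all $I$ in generation $N-2k-1$, we set
\[
\widehat\zeta_n(q)=-\log_2\frac{\sum_IF_{I,1}}{\sum_IF_{I,0}} .
\]

\begin{thm}\label{thm:up1}
For every $q\in\R$, the sequence $\sqrt n(\widehat\zeta_n(q)-\zeta(q))$ is bounded in probability, uniformly over $\mathcal D$. For each generator in $\mathcal D$, it converges in law to a centred Gaussian variable with variance
\[
\frac{2^{2k+1}}{(\log2)^2}\Var\Big(\frac{F_{I,1}}{\E F_{I,1}}-\frac{F_{I,0}}{\E F_{I,0}}\Big).
\]
\end{thm}

\section{The log-infinitely divisible model}\label{sec:gen}

\subsection{Model and notation}\label{sec:model}

We use the exactly scale invariant cascades of \cite{BM}, in the form given in \cite{BJ}; see also \cite{BaM} for the compound Poisson case. Equip the set of intervals $(a,b)\subset\R$ with the measure
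\[
\nu(da\,db)=(b-a)^{-2}\,da\,db,
\]
which is invariant under affine maps. Let $\psi$ be the Laplace exponent of a L\'evy process, with $\psi(1)=0$ and $\psi'(1)<1$. Let $P$ be an independently scattered random measure on the set of intervals such that
\[
\E[e^{qP(\mathcal A)}]=e^{\psi(q)\nu(\mathcal A)}.
\]
Denote by $V_\ell(t)$ the set of intervals of length at least $\ell$ that contain $t$ but do not contain $[0,1]$. As $\ell\to0$, the measures $e^{P(V_\ell(t))}dt$ on $[0,1]$ form a martingale. It converges almost surely, and in $L^1$ on each interval, to a measure $M$ whose mean is the Lebesgue measure \cite{BM,BJ}. If $\psi$ is finite on $\R$, then $Z=M([0,1])$ has negative moments of all orders \cite{BJ}.

We shall use two consequences of the construction.
\begin{itemize}
\item[(a)] On an interval $I\subset[0,1]$, the measure $M$ is the product of two independent factors. The first is a random constant, due to the intervals containing $I$. The second is the cascade generated by the intervals with an endpoint in $I$. Up to an affine change of variable and the factor $|I|$, this cascade is a copy of $M$.
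\item[(b)] Let $\mathcal A$ be a set of intervals of finite measure, whose lengths are bounded below, and let $U(t)=P(\{J\in\mathcal A:t\in J\})$. Then $M=e^UM^\circ$, where $M^\circ$ is the cascade generated by the other intervals. The measure $M^\circ$ is independent of $U$, and it is the conditional expectation of $M$ given $P$ outside $\mathcal A$.
\end{itemize}

We consider two experiments. In the first, we observe $M(\Delta_1),\dots,M(\Delta_n)$ and set $Y(I)=M(I)$. In the second, we observe the multifractal random walk $X_t=B(M([0,t]))$ at the times $i/n$, where $B$ is an independent Brownian motion. We then let $Y(I)$ be the squared increment of $X$ over $I$. In both cases, $Y(I)$ is observable when $I$ is a union of consecutive cells.

Fix $Q>0$, which may be arbitrarily large, and put $Q'=Q+1$. The parameter set $\mathcal D'=\mathcal D'(Q,K)$ consists of the exponents $\psi$ as above such that
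\[
\sup_{|u|\le8Q'}|\psi(u)|\le K\qquad\text{and}\qquad\E[Z^{-1}]\le K.
\]
Every non-degenerate model with $\psi$ finite on $\R$ belongs to $\mathcal D'$ for some $K$. This covers the log-normal and log-Poisson models. No further assumption is made on the L\'evy measure.

\subsection{Minimax lower bound}

\begin{thm}\label{thm:low2}
Let $q\notin\{0,1\}$ with $|q|\le Q$, and let $K$ be large enough. In both experiments, \eqref{eq:low} holds with $\mathcal D'$ in place of $\mathcal D$.
\end{thm}

\subsection{Energy levels of the log-mass}\label{sec:energy}

Set $k=\lceil8Q'\rceil$. For an integer $r\ge2$, take $n_r=\lfloor n/(4kr)\rfloor$ consecutive windows of $4kr$ cells each. In the window with left endpoint $x$, consider for $1\le i\le k$ the intervals
\[
A_i=x+\frac1n[2i-2,2i-1),\qquad A'_i=x+\frac{2kr}n+\frac rn[2i-2,2i-1).
\]
The $A_i$ are single cells. The $A'_i$ are $r$ times longer and lie in the second half of the window. For the $j$th window, put
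\[
S_{j,r}=\frac1k\sum_{i=1}^k\big(\log Y(A_i)-\log Y(A'_i)\big).
\]
The energy levels and their empirical versions are
\[
\Phi_r(q)=\E[e^{qS_{j,r}}],\qquad\widehat\Phi_r(q)=\frac1{n_r}\sum_{j=1}^{n_r}e^{qS_{j,r}}.
\]
A constant factor of $M$ on the window cancels in $S_{j,r}$. By (a), $\Phi_r$ therefore depends on neither $j$ nor $n$. The following scaling law is the main step of the paper.

\begin{prop}\label{prop:scal}
For real $|q|\le2Q'$, there is a function $G_q:[0,\frac12]\to[C^{-1},C]$ such that
\[
\Phi_r(q)=r^{-\zeta(q)}G_q(1/r),\qquad r\ge2 .
\]
For $|q|\le Q$, this function is smooth, and $\|G_q^{(j)}\|_\infty\le j!\,(Cj)^{3j}$ for all $j\ge1$.
\end{prop}

\begin{prop}\label{prop:var}
If $2\le r\le n/(4k)$, then
\[
\E\Big[\sup_{q\in[-Q,Q]}\big|\widehat\Phi_r(q)/\Phi_r(q)-1\big|^2\Big]\le Cr^C/n.
\]
\end{prop}

\subsection{Construction of the estimator}

Let $m=2\lceil\log n\rceil$ and $\mathcal R=\{m^4,m^4+1,\dots,m^8\}$. We regress $\log\widehat\Phi_r(q)$ on $\log r$ and on $1,r^{-1},\dots,r^{-m}$, for $r\in\mathcal R$. More precisely, let $e\in\R^{\mathcal R}$ be the residual of the vector $(\log r)_{r\in\mathcal R}$ after orthogonal projection on the span of these $m+1$ powers. Put $\omega=e/\|e\|_2^2$. Then
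\begin{equation}\label{eq:omega}
\sum_{r\in\mathcal R}\omega_r\log r=1,\qquad\sum_{r\in\mathcal R}\omega_r\,p(1/r)=0\quad\text{for every polynomial $p$ of degree at most $m$}.
\end{equation}
The next lemma, proved in Appendix~\ref{app:poly}, shows that this regression is stable.

\begin{lem}\label{lem:omega}
For $m$ large enough, $\|e\|_2\ge1/4$. Consequently, $\sum_r|\omega_r|\le4m^4$.
\end{lem}

For $n$ large enough, we define
\[
\widehat\zeta_n(q)=-\sum_{r\in\mathcal R}\omega_r\log\widehat\Phi_r(q).
\]
This estimator depends on $Q$ but not on $K$.

\begin{thm}\label{thm:up2}
There exists $c=c(Q,K)$ such that, in both experiments,
\[
\sup_{\mathcal D'}\ \PP\Big(\sup_{|q|\le Q}|\widehat\zeta_n(q)-\zeta(q)|>\frac{(\log n)^c}{\sqrt n}\Big)\longrightarrow0 .
\]
\end{thm}

The multifractal spectrum is $D(h)=\inf_q(1+qh-\zeta(q))$. By concavity of $\zeta$, the infimum for $h=\zeta'(q)$ is attained at $q$. Hence $D(\zeta'(q))<0$ when $q\notin[q_-,q_+]$, and Theorem~\ref{thm:up2} has the following immediate consequence.

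\begin{cor}
The estimator $\widehat D_n(h)=\inf_{|q|\le Q}(1+qh-\widehat\zeta_n(q))$ converges to $D(h)$ at the rate $n^{-1/2}(\log n)^c$, uniformly over $\mathcal D'$ and over $h\in\zeta'([-Q,Q])$. This includes the values of $h$ in this range at which $D$ is negative.
\end{cor}

\section{Discussion}\label{sec:disc}

\begin{itemize}
\item \textbf{About the linearisation effect.} Each term of \eqref{eq:sf} involves about $\log n$ independent weights. Its expectation is dominated by an event of polynomially small probability, which no cell realises when $q\notin[q_-,q_+]$. Our energies involve a bounded number of scales in Section~\ref{sec:dy}, and $O(\log\log n)$ scales in Section~\ref{sec:gen}. The events that dominate their expectations occur many times in one sample.

\item \textbf{About pre-averaging.} Removing the coarse weights is not enough, because $\E[Z^q]$ is in general infinite for large $q$. A geometric mean replaces one large power of $Z$ by several small powers of independent, or nearly independent, copies. It does the same for the Gaussian factors in the increments of $X$.

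\item \textbf{Comparison with \cite{CHLRS}.} The pre-averaging of logarithms, the comparison of energy levels across scales, and the removal of corrections of high order are taken from that paper. Our corrections depend on an unknown L\'evy measure, so we eliminate them instead of estimating them. Linear eliminations of a fixed order appear in \cite{AG,CHLRS2}. Here the order tends to infinity, which is why Proposition~\ref{prop:scal} controls all derivatives. The factorisation behind Theorem~\ref{thm:up1} is related to the identities of \cite{Kot,GEL}. For the lower bounds, we follow \cite{GH,CHLRS} in changing the measure at coarse scales and coupling the paths at fine scales. As there is no observation noise to hide the coupling error, we absorb it by a Gaussian integration by parts, in the spirit of \cite{Gob}.

\item \textbf{Robustness.} Suppose that, in the first experiment, $M$ is replaced by $e^fM$ for an unknown $\beta$-H\"older function $f$, possibly random. Each $S_{j,r}$ changes by $O((r/n)^\beta)$, so $\widehat\zeta_n$ changes by $O(m^{4+8\beta}n^{-\beta})$. For $\beta\ge1/2$, the rate of Theorem~\ref{thm:up2} is preserved up to the value of $c$.

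\item \textbf{Limitations.} The constants grow quickly with $|q|$. The range $\mathcal R$ is chosen for the proof and is not meant for realistic sample sizes. Both upper bounds use negative moments of the weights, so log-stable models are not covered.
\end{itemize}

\section{Proof of Theorems~\ref{thm:low1} and~\ref{thm:low2}}\label{sec:low}

\subsection{Outline of the proof}

Given $M$, the increments of $X$ are independent centred Gaussian variables with variances $M(\Delta_i)$. It is thus enough to consider the observation of the masses.

Fix a small $s_0>0$. For $s\in[s_0,2s_0]$, let $W^s=\exp(sg-s^2/2)$ with $g$ standard Gaussian. In the dyadic model, we use the generator $W^s$. In the general model, we take for $P$ the sum of two independent parts. The first is Gaussian, with exponent $s_0^2q(q-1)/2$. The second is carried by a Poisson process of intervals with intensity $\nu$, each interval having an independent weight distributed as $W^s$. The two exponents are
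\[
\psi_s(q)=\frac{s^2q(q-1)}{2\log2}\qquad\text{and}\qquad\psi_s(q)=\frac{s_0^2q(q-1)}2+e^{s^2q(q-1)/2}-1 .
\]
In both cases, $|\partial_s\psi_s(q)|$ is bounded away from $0$ when $q\notin\{0,1\}$.

The variable $W^s$ can be realised as a conditional expectation of $W^{2s_0}$. Hence any cascade whose weights have parameters in $[s_0,2s_0]$ is a conditional expectation of the cascade with parameter $2s_0$. By Jensen's inequality, its negative moments are bounded uniformly in these parameters. In particular, the two families lie in $\mathcal D$ and $\mathcal D'$ respectively when $K$ is large.

Call a dyadic or Poisson weight \emph{coarse} if its interval has length at least $1/n$, and \emph{fine} otherwise. Let $\PP^n_{s,t}$ be the law of $(M(\Delta_i))_{i\le n}$ when the coarse weights have parameter $s$ and the fine weights have parameter $t$. We prove below that
\begin{equation}\label{eq:tv}
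d_{TV}(\PP^n_{s,s},\PP^n_{s',s})+d_{TV}(\PP^n_{s',s},\PP^n_{s',s'})\le C\sqrt n\,|s-s'| .
\end{equation}
Take $s=s_0$ and $s'=s_0+1/(2C\sqrt n)$. The two laws of the data are then at distance at most $1/2$, while the two values of $\zeta(q)$ differ by at least $2c/\sqrt n$ for some $c>0$. Under one of the two laws, any estimator has an error of at least $c/\sqrt n$ with probability at least $1/4$. This is \eqref{eq:low}.

\subsection{The coarse weights}

The expected number of coarse weights entering $M$ is at most $2n$. Indeed, in the general model, the relevant intervals have an endpoint in $[0,1]$, so their measure is at most $2\int_{1/n}^\infty\ell^{-2}d\ell$. The Kullback--Leibler divergence between the laws of $W^s$ and $W^{s'}$ is at most $C(s-s')^2$. All other ingredients have the same law under both parameters. Pinsker's inequality bounds the first term of \eqref{eq:tv}.

\subsection{The fine weights}

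Fix the coarse parameter $s'$. Let $M_t$ be the cascade with fine parameter $t$, built from the same Gaussian variables for all $t$. On $\Delta_i$, write $M_t=\Lambda_i\widetilde M_t/n$, where $\Lambda_i$ is the factor due to the intervals containing $\Delta_i$. This factor has mean one, is independent of $\widetilde M_t$, and does not depend on $t$. Let $\Delta_i^\circ$ be $\Delta_i$ in the dyadic model and the middle third of $\Delta_i$ in the general model.

\begin{lem}\label{lem:der}
Let $s_0$ be small enough, and let $f$ be a deterministic function supported in $\Delta_i$ with $|f|\le1$. Then $t\mapsto\widetilde M_t(f)$ is continuously differentiable in $L^4$ on $[s_0,2s_0]$, and
\[
\E\big[|\partial_t\widetilde M_t(f)|^4\big]+\E\big[\widetilde M_t(\Delta_i^\circ)^{-4}\big]\le C .
\]
\end{lem}

\begin{proof}
Rescale $\Delta_i$ to $[0,1]$. The bound on the negative moment follows from the comparison with the parameter $2s_0$.

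Now allow complex values $|t|\le3s_0$, and truncate the cascade at a small scale. Consider the expectation of the product of its densities at $x_1,\dots,x_4$, with respective parameters $t,t,\bar t,\bar t$. Intervals containing at most one of the points do not contribute, since all weights have mean one. The remaining intervals contribute $O(s_0^2)$ to the logarithm of the expectation, per interval in the dyadic model and per unit of $\nu$-measure in the general model. Their number, or their measure, is at most $C\sum_{a<b}\log(1/|x_a-x_b|)$. The expectation is thus bounded in modulus by
\[
\prod_{a<b}|x_a-x_b|^{-C_0s_0^2}
\]
for an absolute constant $C_0$. This is integrable when $s_0$ is small.

The truncated versions of $\widetilde M_t(f)$ therefore form a martingale that is holomorphic in $t$ and uniformly bounded in $L^4$. Its limit is a bounded holomorphic function with values in $L^4$, and Cauchy's estimate concludes the proof.
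\end{proof}

We next isolate one Gaussian variable in each cell. We can write
\[
M_t=\exp\Big(\sum_{i=1}^n\gamma_ih_i\Big)M'_t,
\]
where the $\gamma_i$ are independent standard Gaussian variables, independent of the family $(M'_t)_t$. The functions $h_i$ are deterministic and satisfy
\[
C^{-1}\mathbf 1_{\Delta_i^\circ}\le h_i\le C\mathbf 1_{\Delta_i}.
\]
In the dyadic model, $\gamma_i$ is the Gaussian variable in $W_{\Delta_i}$, and $h_i=s'\mathbf 1_{\Delta_i}$. In the general model, let $\mathcal A_i$ be the set of intervals that start in the first third of $\Delta_i$ and end in its last third. Take for $\gamma_i$ the standardised Gaussian part of $P(\mathcal A_i)$. Gaussian regression then gives
\[
h_i(x)=s_0\,\nu(\mathcal A_i)^{-1/2}\,\nu(\{J\in\mathcal A_i:x\in J\}),
\]
and $\nu(\mathcal A_i)$ is an absolute constant.

Write $\dot M_t=\partial_tM_t$. Expanding $e^{\gamma_ih_i}$ in a power series shows that $\partial_{\gamma_i}M_t(f)=M_t(fh_i)$ and $\partial_{\gamma_i}\dot M_t(f)=\dot M_t(fh_i)$. Put
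\[
v_i=\frac{\dot M_t(\Delta_i)}{M_t(h_i)},\qquad\text{so that}\qquad
\partial_{\gamma_i}v_i=\frac{\dot M_t(h_i)}{M_t(h_i)}-v_i\frac{M_t(h_i^2)}{M_t(h_i)} .
\]
The factor $\Lambda_i$ cancels in these ratios. Lemma~\ref{lem:der} and the Cauchy--Schwarz inequality give $\E[v_i^2+(\partial_{\gamma_i}v_i)^2]\le C$.

Let $\varphi:\R^n\to[-1,1]$ be smooth with bounded gradient, and set $\varphi_t=\varphi(M_t(\Delta_1),\dots,M_t(\Delta_n))$. Since $\gamma_i$ acts only on the $i$th coordinate,
\[
\frac d{dt}\E[\varphi_t]=\sum_i\E[v_i\,\partial_{\gamma_i}\varphi_t]=\E\Big[\varphi_t\sum_i(\gamma_iv_i-\partial_{\gamma_i}v_i)\Big].
\]
Given $(M'_t)_t$, the terms of the last sum are independent and centred. Their second moments are $\E[v_i^2+(\partial_{\gamma_i}v_i)^2]$. The derivative is therefore bounded by $C\sqrt n$. Integrating from $s$ to $s'$ and taking the supremum over $\varphi$ bounds the second term of \eqref{eq:tv}. \qed

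\section{Proof of Theorem~\ref{thm:up1}}\label{sec:p1}

For a dyadic interval $J$, put
\[
T_J=\sum_{l=1}^k2^{-l}\sum_{J'\in\mathcal G_l(J)}\log W_{J'}+2^{-k}\sum_{J'\in\mathcal G_k(J)}\log Z_{J'} .
\]
This variable depends only on the weights strictly below $J$, and its law does not depend on $J$.

We insert \eqref{eq:dy} in the definitions of $L_{I_{k+a}}$ and $R_I$. The weights of $I$ and of its ancestors cancel. For $j\le k$, the variable $\log W_{I_j}$ has coefficient $1$ in $L_{I_{k+a}}$ and coefficient $(k-j)/k$ in $R_I$. Hence
\[
L_{I_k}-R_I=H_I+T_{I_k},\qquad L_{I_{k+1}}-R_I=H_I+\log(W_{I_{k+1}}/2)+T_{I_{k+1}},
\]
where, for a deterministic constant $b_k$,
\[
H_I=b_k+\sum_{j=1}^k\frac jk\log W_{I_j}-\frac1k\sum_{j=1}^k\log(W_{I'_j}Z_{I'_j}).
\]
In each of the two expressions, all the variables $W$ and $Z$ that appear are independent. Moreover, the pairs $(F_{I,0},F_{I,1})$ are independent and identically distributed, with a law that does not depend on $n$.

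The second moment of $F_{I,a}$ is thus a constant times a product of boundedly many factors. Each factor is either $\E[W^u]$ with $u$ between $0$ and $2q$, or one of $\E[W^u]$ and $\E[Z^u]$ with $|u|\le2|q|/k\le\alpha$. All of them are at most $1+K$, so $\E[F_{I,a}^2]\le C$. Since $\E|\log W|+\E|\log Z|\le C$, Jensen's inequality also gives $\E[F_{I,a}]\ge C^{-1}$. Finally, by independence,
\[
\E[F_{I,1}]=2^{-q}\,\E[W^q]\,\E[F_{I,0}]=2^{-\zeta(q)}\,\E[F_{I,0}] .
\]
There are $n2^{-2k-1}$ pairs. Chebyshev's inequality gives the uniform bound in probability. The central limit theorem and the delta method give the limit law. \qed

\section{Proof of the results of Section~\ref{sec:energy}}

\subsection{Proof of Proposition~\ref{prop:scal}}

In the second experiment, $\Phi_r(q)$ is multiplied by $(\E|g|^{2q/k}\,\E|g|^{-2q/k})^k$, with $g$ standard Gaussian. This factor does not depend on $r$. It is bounded above and below because $|2q/k|\le1/2$. We may therefore take $Y=M$.

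Rescale the window to $[0,2]$, discard the intervals that contain it, and set $\eps=1/r$. The $A_i$ lie in $[0,\eps]$, and the $A'_i$ lie in $[1,2]$.

\subsubsection*{The level $r=2$}

The $2k$ intervals $A_i$, $A'_i$ have lengths and mutual distances at least $1/(4k)$. Apply (b) to the set of intervals of length at least $1/(4k)$ with an endpoint in the window. Its measure is at most $16k$. We obtain $M=e^UM^\circ$, and the masses of the $2k$ intervals under $M^\circ$ are independent.

By (a) and (b), each such mass $M^\circ(I)$ is a conditional expectation of a copy of $|I|Z$. Jensen's inequality gives $\E[M^\circ(I)^u]\le C$ for $|u|\le1$. Multiplying the measure by $e^U$ changes $S_{j,2}$ by at most $2\|U\|_\infty$. By Lemma~\ref{lem:sup} in Appendix~\ref{app:sup}, we get $\Phi_2(q)\le C$ for $|q|\le2Q'$. Since $\Phi_2(q)\Phi_2(-q)\ge1$, it follows that
\begin{equation}\label{eq:two}
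C^{-1}\le\Phi_2(q)\le C .
\end{equation}

\subsubsection*{Dependence on $r$}

Use the coordinate $u=t/\eps$ on $(0,\eps)$, and delete the gap $(\eps,1)$. The set $(0,\eps)\cup(1,2)$ becomes $(0,2)$, and the $A_i$, $A'_i$ become intervals that do not depend on $\eps$. An interval $(a,b)$ acts only through its trace in these coordinates. The change of variable multiplies $e^{qS_{j,r}}$ by $\eps^q$. We split the intervals with a non-empty trace into three groups.

The first group is $\{a<0,\ \eps<b<1\}$. Its measure is $\log(1/\eps)$, and all its traces equal $(0,1)$. It contributes the factor $\eps^{-\psi(q)}$ to $\Phi_r(q)$.

The second group consists of the five sets below, in which $u=a/\eps$. The last column is the image of $\nu$ under the trace map.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
a&b&\text{trace}&\text{intensity}\\\hline
(0,\eps)&(2\eps,1)&(u,1)&\big(\frac1{2-u}-\frac\eps{1-\eps u}\big)\,du\\
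(0,\eps)&(1,2)&(u,b)&\frac{\eps}{(b-\eps u)^2}\,du\,db\\
(0,\eps)&(2,\infty)&(u,2)&\frac\eps{2-\eps u}\,du\\
(\eps,\frac12)&(1,2)&(1,b)&\big(\frac1{b-1/2}-\frac1{b-\eps}\big)\,db\\
(\eps,\frac12)&(2,\infty)&(1,2)&\text{an atom of mass }\log\frac{2-\eps}{3/2}
\end{array}
\]
For every $\eps\in[0,\frac12]$, the last two columns define a finite positive measure $\rho_\eps$ on the subintervals of $(0,2)$. The densities are holomorphic and bounded for complex $|\eps|\le3/4$. Hence, in total variation norm,
\begin{equation}\label{eq:rho}
\|\rho_\eps\|\le C,\qquad\|\partial_\eps^i\rho_\eps\|\le i!\,C^i\qquad(i\ge1,\ 0\le\eps\le\tfrac12).
\end{equation}
Let $U_\eps$ be the field associated with $\rho_\eps$ as in Lemma~\ref{lem:sup}.

The third group is the union of
\[
\{a<0<b<\eps\},\quad\{0<a<\eps,\ b<2\eps\},\quad\{a<0,\ 1<b<2\},\quad\{\tfrac12<a<2,\ b>1\}.
\]
By the scale invariance of $\nu$, the intensity of its traces does not depend on $\eps$. It generates a cascade $M_*$ on $(0,2)$, independent of $U_\eps$, whose law does not depend on $\eps$.

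For a bounded function $U$, put
\[
F(U)=\prod_{i=1}^k\Big(\int_{A_i}e^U\,dM_*\Big)^{q/k}\Big(\int_{A'_i}e^U\,dM_*\Big)^{-q/k}.
\]
By (b), we have $\Phi_r(q)=\eps^{\zeta(q)}G_q(\eps)$ with
\[
G_q(\eps)=\E[F(U_\eps)].
\]
For real bounded functions $U$ and $V$,
\begin{equation}\label{eq:F}
e^{-2|q|\|V\|_\infty}F(U)\le F(U+V)\le e^{2|q|\|V\|_\infty}F(U).
\end{equation}
By Lemma~\ref{lem:sup} and independence, $G_q(\eps)$ is within constant factors of $\E[F(0)]$ for all $\eps\in[0,\frac12]$. Together with \eqref{eq:two}, this shows that $G_q$ and $\E[F(0)]$ lie in $[C^{-1},C]$.

\subsubsection*{Bounds on the derivatives}

Let $|q|\le Q$. We differentiate with respect to the intensity, as in the interpolation formulas of \cite{HPS}.

If $V$ is complex with $\|V\|_\infty\le1$, then $\operatorname{Re}e^V\ge e^{-1}\cos1$ and $|e^V|\le e$. The map $V\mapsto F(U+V)$ is therefore holomorphic on this ball and bounded by $CF(U)$. Apply Cauchy's formula with radius $1/l$ in each of $l$ variables. For any directions $h_1,\dots,h_l$ bounded by one, we obtain
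\begin{equation}\label{eq:cauchy}
|\partial_{h_1}\cdots\partial_{h_l}F(U)|\le C\,l^lF(U).
\end{equation}

Let $\xi$ be a L\'evy process with exponent $\psi$. By Taylor's formula, its generator has the form
\[
f\longmapsto\psi'(0)f'+\int f''(\cdot+y)\,\kappa(dy),
\]
where $\kappa$ is a positive measure with $\int e^{zy}\kappa(dy)=(\psi(z)-z\psi'(0))/z^2$. On $\mathcal D'$, we thus have
\[
|\psi'(0)|+\int e^{2Q|y|}\,\kappa(dy)\le C.
\]
Let $\mathcal L_h$ denote this generator acting in the direction $h$. By \eqref{eq:F} and \eqref{eq:cauchy},
\begin{equation}\label{eq:gen}
|\mathcal L_{h_1}\cdots\mathcal L_{h_p}F(U)|\le(Cp)^{2p}F(U).
\end{equation}

We now reduce to finitely many directions. Let $\pi_\delta$ round points to a grid of mesh $\delta$, and let $G^\delta(\eps)=\E[F(U_\eps\circ\pi_\delta)]$. The functions $h=\mathbf 1_J\circ\pi_\delta$, with $J$ an interval, form a finite set. In law,
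\[
U_\eps\circ\pi_\delta=\sum_h\xi^h_{\tau_h(\eps)}\,h,\qquad\tau_h(\eps)=\rho_\eps(\{J:\mathbf 1_J\circ\pi_\delta=h\}),
\]
where the $\xi^h$ are independent copies of $\xi$. By Dynkin's formula, differentiating the expectation with respect to $\tau_h$ inserts $\mathcal L_h$. The required integrability follows from \eqref{eq:F} and \eqref{eq:gen}. The chain rule gives
\[
(G^\delta)^{(j)}(\eps)=\sum_{\{B_1,\dots,B_p\}}\ \sum_{h_1,\dots,h_p}\ \prod_{l=1}^p\tau_{h_l}^{(|B_l|)}(\eps)\ \E\big[(\mathcal L_{h_1}\cdots\mathcal L_{h_p}F)(U_\eps\circ\pi_\delta)\big],
\]
where the first sum is over the partitions of $\{1,\dots,j\}$.

There are at most $j^j$ partitions. For each of them, \eqref{eq:rho} bounds the sum of the absolute values of the products by $C^j\prod_l|B_l|!\le C^jj!$. By \eqref{eq:F}, \eqref{eq:gen} and Lemma~\ref{lem:sup}, each expectation is at most $(Cj)^{2j}$ in absolute value. Hence
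\[
\|(G^\delta)^{(j)}\|_\infty\le j!\,(Cj)^{3j},\qquad\text{uniformly in }\delta .
\]
The field $U_\eps$ has countably many discontinuities. Almost surely $M_*$ does not charge them, since it is independent of $U_\eps$ and its mean is the Lebesgue measure. By dominated convergence, $G^\delta\to G_q$ pointwise as $\delta\to0$. The Arzel\`a--Ascoli theorem transfers the bounds to $G_q$. \qed

\subsection{Proof of Proposition~\ref{prop:var}}

Let $q$ be complex with $|q|\le Q'$, and set $F_j=e^{qS_{j,r}}$. Proposition~\ref{prop:scal} gives
\[
\E|F_j|^2=\Phi_r(2\operatorname{Re}q)\le Cr^C.
\]
By (a), $F_j$ depends on $P$ only through the intervals with an endpoint in the $j$th window. In the second experiment, it also depends on Gaussian factors, which are independent of $P$ and independent from one window to another.

Suppose that $|j-j'|\ge2$, and let $\mathcal A$ be the set of intervals with one endpoint in each of the two windows. Then $\nu(\mathcal A)\le(|j-j'|-1)^{-2}$. The variables $F_j$ and $F_{j'}$ are independent given the restriction $P_{\mathcal A}$ of $P$ to $\mathcal A$. Their covariance is therefore the covariance of their conditional expectations.

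Write $M=e^UM^\circ$ as in (b), and let $F_j^\circ$ be computed from $M^\circ$. This variable is independent of $P_{\mathcal A}$, and
\[
|F_j-F_j^\circ|\le|F_j^\circ|\big(e^{2Q'\|U\|_\infty}-1\big),\qquad|F_j|\ge|F_j^\circ|\,e^{-2Q'\|U\|_\infty}.
\]
The second inequality and Lemma~\ref{lem:sup} give $\E|F_j^\circ|^2\le C\,\E|F_j|^2$. The first then gives
\[
\Var\big(\E[F_j\mid P_{\mathcal A}]\big)\le\E|F_j-F_j^\circ|^2\le Cr^C\nu(\mathcal A).
\]
The same bound holds for $F_{j'}$. Thus $|\Cov(F_j,F_{j'})|\le Cr^C(1+|j-j'|)^{-2}$ for all $j$ and $j'$. Summing, we obtain
\[
\E|\widehat\Phi_r(q)-\Phi_r(q)|^2\le Cr^C/n .
\]
The function $\widehat\Phi_r-\Phi_r$ is holomorphic on $\{|q|<2Q'\}$. By Cauchy's formula, the square of its supremum over $[-Q,Q]$ is at most $C$ times its mean square on the circle $|q|=Q'$. We conclude since $\Phi_r(q)\ge C^{-1}r^{-C}$ on $[-Q,Q]$. \qed

\section{Proof of Theorem~\ref{thm:up2}}\label{sec:p2}

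By Proposition~\ref{prop:scal} and \eqref{eq:omega},
\[
\zeta(q)-\widehat\zeta_n(q)=\sum_{r\in\mathcal R}\omega_r\log G_q(1/r)+\sum_{r\in\mathcal R}\omega_r\log\frac{\widehat\Phi_r(q)}{\Phi_r(q)}=:B_n(q)+V_n(q).
\]

\subsubsection*{The term $B_n$}

Let $T$ be the Taylor polynomial of $G_q$ at $0$, of degree $m-1$. By Proposition~\ref{prop:scal}, its coefficient of order $j\ge1$ is at most $(Cm^3)^j$ in absolute value, and
\[
|G_q(\eps)-T(\eps)|\le(C/m)^m\qquad\text{for }0\le\eps\le m^{-4}.
\]
For a small constant $c_0>0$, we have $|T(z)-G_q(0)|\le G_q(0)/2$ on the complex disc $|z|\le c_0m^{-3}$. Hence $\log T$ is holomorphic and bounded by $C$ on this disc. Let $p_q$ be the Taylor polynomial of $\log T$, of degree $m-1$. Cauchy's estimates give $|\log T-p_q|\le(C/m)^m$ on $[0,m^{-4}]$. Since $G_q\ge C^{-1}$, the same bound holds for $|\log G_q-p_q|$, with a larger $C$.

By \eqref{eq:omega}, the polynomial $p_q$ does not contribute to $B_n(q)$. Lemma~\ref{lem:omega} then yields
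\[
\sup_{|q|\le Q}|B_n(q)|\le4m^4(C/m)^m\le1/n
\]
for $n$ large enough, uniformly over $\mathcal D'$.

\subsubsection*{The term $V_n$}

Let $\Xi_n$ be the supremum of $|\widehat\Phi_r(q)/\Phi_r(q)-1|$ over $r\in\mathcal R$ and $|q|\le Q$. Summing the bound of Proposition~\ref{prop:var} over $r\le m^8$ gives $\E[\Xi_n^2]\le Cm^C/n$. On the event $\{\Xi_n\le1/2\}$, we have $\sup_{|q|\le Q}|V_n(q)|\le8m^4\Xi_n$. Since $m$ is of order $\log n$, Markov's inequality completes the proof. \qed

\appendix

\section{Infinitely divisible fields with finite intensity}\label{app:sup}

\begin{lem}\label{lem:sup}
Let $\rho$ be a measure on a set of intervals, with total mass $\varrho\le\varrho_0$. Let $P$ be independently scattered, with control measure $\rho$ and exponent $\psi\in\mathcal D'$. Put $U(t)=P(\{(a,b):a<t<b\})$. Then $U$ has a version with left and right limits, and
\[
\E\big[(e^{2Q'\|U\|_\infty}-1)^2\big]\le C(Q,K,\varrho_0)\,\varrho .
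\]
In particular, $\E[e^{4Q'\|U\|_\infty}]\le C$ and $\E[e^{-4Q'\|U\|_\infty}]\ge C^{-1}$.
\end{lem}

\begin{proof}
We have $U(t)=P(\{a<t\})-P(\{b\le t\})$. In law, each term is a L\'evy process $\xi$ with exponent $\psi$, run along a deterministic non-decreasing clock bounded by $\varrho$. For $x,y\ge0$,
\[
(e^{x+y}-1)^2\le(e^{2x}-1)^2+(e^{2y}-1)^2.
\]
It is thus enough to bound $\E[\sup_{\tau\le\varrho}|e^{v\xi_\tau}-1|^2]$ for $v=\pm4Q'$. Doob's inequality for the martingale $N_\tau=e^{v\xi_\tau-\tau\psi(v)}$ gives
\[
\E\Big[\sup_{\tau\le\varrho}|N_\tau-1|^2\Big]\le4\big(e^{\varrho(\psi(2v)-2\psi(v))}-1\big)\le C\varrho .
\]
Since $|e^{\tau\psi(v)}-1|\le C\varrho$, the main bound follows. The last assertion follows from Jensen's inequality.
\end{proof}

\section{Proof of Lemma~\ref{lem:omega}}\label{app:poly}

Suppose that $\|e\|_2<1/4$. Then some polynomial $p$ of degree at most $m$ satisfies $|p(1/r)-\log r|<1/4$ for all $r\in\mathcal R$. Let $\|\cdot\|$ be the supremum norm on $[m^{-8},m^{-4}]$. This interval has length at least $m^{-4}/2$, so Markov's inequality for polynomials gives $\|p'\|\le4m^6\|p\|$.

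Consecutive points $1/r$ are at distance at most $m^{-8}$. Hence
\[
\|p\|\le8\log m+1+4m^{-2}\|p\|,
\]
and $\|p\|\le C\log m$. It follows that
\[
|p(m^{-8})-p(2m^{-8})|\le Cm^{-2}\log m.
\]
But $m$ is even, so $m^8$ and $m^8/2$ both belong to $\mathcal R$. The left-hand side therefore exceeds $\log2-1/2>0$, which is a contradiction for large $m$. Finally, $\sum_r|\omega_r|\le|\mathcal R|^{1/2}/\|e\|_2\le4m^4$. \qed

\end{document}
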